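\documentclass[a4paper,11pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Inner distance of a set vs. inner distance of its link]
{Inner distance of a set vs. inner distance of its link: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Sampaio: if a set definable in an o-minimal structure has connected link at $0$ or at infinity, then, up to a uniform constant, one cannot shorten the way between two points of the link by leaving the link. The proof needs no pancake decomposition and no other theorem of Lipschitz geometry. Its main step is to apply Hardt's topological triviality theorem to a tube around one arc. For the diameter distance, the same argument gives a constant that does not depend on the set.
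\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The topology of a definable set near a point, or near infinity, is determined by its link. A basic problem in Lipschitz geometry of singularities is to decide which metric properties can also be read from the link.

An example is the property of being Lipschitz normally embedded (LNE), which means that the inner and the Euclidean distances are equivalent. Mendes and Sampaio \cite{MS} showed that a closed subanalytic germ with connected link is LNE exactly when its intersections with small spheres are LNE with a uniform constant. Nguyen \cite{Nguyen} extended this criterion to o-minimal structures, and Costa, Grandjean and Michalska \cite{CGM} related the LNE property at infinity to the local one. Sampaio then compared the inner distances of the set and of its link with no LNE assumption. The purpose of this article is to give a simpler proof of his result \cite[Theorem 2.2]{Sampaio}:

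\begin{customthm}{\ref*{main_theorem}}
Let $\varphi$ be a radius function for a definable set $A\subset\R^n$.
\begin{itemize}
\item[(a)] Suppose that $A$ has connected link at infinity. Then, for some $K,r\geq 1$,
$$
d_{A,inn}(x,y)\leq d_{A_{\varphi,t},inn}(x,y)\leq K d_{A,inn}(x,y)
$$
whenever $t>r$ and $x,y\in A_{\varphi,t}$.
\item[(b)] Suppose that $A$ has connected link at $0$. Then, for some $K,r\geq 1$, the same inequalities hold whenever $0<t<\frac1r$ and $x,y\in A_{\varphi,t}$.
\end{itemize}
\end{customthm}

Here $A_{\varphi,t}=\{x\in A;\varphi(x)=t\}$, and a {\bf radius function for $A$} is a definable function $\varphi\colon A\to\R$ that satisfies, for some $C\geq 1$ and all $x,y\in A$,
\begin{equation}\label{eq:radius}
|\varphi(x)-\varphi(y)|\leq C\|x-y\|
\quad\mbox{and}\quad
\tfrac1C\|x\|\leq\varphi(x)\leq C\|x\|.
\end{equation}
The set $A$ need not be closed, and the o-minimal structure is arbitrary.

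The proof in \cite{Sampaio}, which develops the method of \cite{MS}, is the only one that we know in this generality. It starts from the pancake decomposition with parameters of Kurdyka and Parusi\'nski \cite{KP} and replaces both inner distances by definable ones, following Kurdyka and Orro \cite{KO}. It then selects a chain of arcs running through the pancakes and compares this chain with a reparametrization of it. A different tool for studying the metric of links is Valette's Lipschitz conic structure theorem (see \cite{Valette07,Valette25}), a much deeper result that belongs to the polynomially bounded setting.

We use none of these results. Our main step is the following statement, in which no length appears (see Claim \ref{claim:key}): {\it for $t$ near $0$ or infinity, two points $x,y\in A_{\varphi,t}$ that can be joined in $A$ inside a ball centred at $x$ can be joined in $A_{\varphi,t}$ inside the concentric ball that is $6C^2$ times larger}. If this failed, the offending slices of the larger balls would sweep out a definable tube. This tube is topologically a product, and it is wide enough to contain the part of $A$ inside the smaller ball. Projecting the product onto a slice gives a contradiction.

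To return to lengths, we need only that, in a definable family, points that can be joined at all can be joined by a path whose length is at most a constant times the diameter of the fibre. Bounds of this kind are classical (see \cite{Teissier,YC,KP}), and we include a short proof. The idea of studying the inner distance through diameters of paths appears in \cite{SampaioHolder}, where the inner and the diameter distances of a definable set are shown to be equivalent. Our tube is a variant of the familiar horn, or sea-tangle, neighbourhoods (see, for instance, \cite{KoikeP}). As in \cite{MS,CGM,Sampaio}, we argue by contradiction along definable arcs and use that such arcs have bounded speed.

Section \ref{sec:main} contains the whole proof, with Items (a) and (b) treated together. In Section \ref{sec:diam}, we observe that it gives an explicit constant for the diameter distance, and that no such constant exists for the inner distance.

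\bigskip

\noindent{\bf Notation:}
\begin{itemize}
\item $\|\cdot\|$ and $\diam$ are the Euclidean norm and diameter, and $B_R(x)=\{z\in\R^n;\|z-x\|<R\}$;
\item The word definable refers to a fixed o-minimal structure on the real field;
\item $\omega$ stands for $0$ or $+\infty$. An {\bf $\omega$-interval} is an interval $(0,a)$ if $\omega=0$, and an interval $(a,+\infty)$ if $\omega=+\infty$, where $a>0$. A property holds {\bf for $t$ near $\omega$} if it holds on some $\omega$-interval;
\item Two points are {\bf joined in $X$} if they are the endpoints of a continuous path in $X$.
\end{itemize}

\section{Main result}\label{sec:main}

For $x,y\in X\subset\R^n$, the {\bf inner distance} $d_{X,inn}(x,y)\in[0,+\infty]$ is the infimum of the lengths of the paths in $X$ from $x$ to $y$. A definable set $A$ has {\bf connected link at $\omega$} if $\{x\in A;\|x\|=t\}$ is connected for $t$ near $\omega$.

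By o-minimality, a definable subset of $\R$ either contains an $\omega$-interval or is disjoint from one. Besides this, we use the following textbook facts (see \cite[Chapters 3, 6, 7 and 9]{Dries} or \cite{Coste}).
\begin{itemize}
\item[(F1)] {\it Monotonicity.} For a definable function on an interval, there are finitely many points that cut the interval into open subintervals on each of which the function is $C^1$, and is constant or strictly monotone.
\item[(F2)] {\it Uniform finiteness.} In a definable family of finite sets, the number of elements is bounded.
\item[(F3)] {\it Definable choice.} For a definable family $\{E_p\}_{p\in P}$ of non-empty sets, there is a definable mapping $e$ on $P$ with $e(p)\in E_p$ for all $p$.
\item[(F4)] {\it Definable paths.} Two points in the same connected component of a definable set are the endpoints of a continuous definable path in that set.
\item[(F5)] {\it Hardt's triviality.} Let $f\colon X\to Q$ be a continuous definable mapping and let $X_1,\dots,X_k\subset X$ be definable. Then $Q$ is a finite union of definable sets $Q'$ over which $f$ is {\bf trivial}, compatibly with the $X_j$. This means that there are definable sets $F_1,\dots,F_k\subset F$ and a definable homeomorphism $h\colon Q'\times F\to f^{-1}(Q')$ with $f(h(q,u))=q$ and $h(Q'\times F_j)=X_j\cap f^{-1}(Q')$.
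\end{itemize}

In particular, a continuous definable function $f\colon X\to\R$ is trivial over some $\omega$-interval $J$. For $t\in J$, the mapping $h(s,u)\mapsto h(t,u)$ retracts $f^{-1}(J)$ onto $f^{-1}(t)$. Hence
\begin{equation}\label{eq:retract}
\mbox{\it points of $f^{-1}(t)$ that are joined in $f^{-1}(J)$ are joined in $f^{-1}(t)$.}
\end{equation}

The next two propositions are well known. We prove them so that nothing beyond (F1)--(F5) is assumed.

\begin{proposition}\label{prop:paths}
Let $\{E_p\}_{p\in P}$ be a definable family of bounded subsets of $\R^n$. Then the set $G=\{(p,x,y);\ x \mbox{ and } y \mbox{ are joined in } E_p\}$ is definable, and there is $N\geq 1$ such that
$$
d_{E_p,inn}(x,y)\leq N\diam E_p\quad\mbox{for all }(p,x,y)\in G.
$$
\end{proposition}
\begin{proof}
We regard the two points as parameters. Let $Q=\{(p,x,y);\ p\in P,\ x,y\in E_p\}$, and apply (F5) to the projection
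$$
\{(p,x,y,z)\in Q\times\R^n;\ z\in E_p\}\to Q
$$
and to the subsets $\{z=x\}$ and $\{z=y\}$. It suffices to consider one of the finitely many resulting sets $Q'$. We have a definable set $F$, two points $a,b\in F$ and a definable family of homeomorphisms $h_q\colon F\to E_p$, for $q=(p,x,y)\in Q'$, such that $h_q(a)=x$ and $h_q(b)=y$. Thus $Q'\subset G$ if $a$ and $b$ are joined in $F$, and $Q'\cap G=\emptyset$ otherwise. So $G$ is definable.

Suppose that $Q'\subset G$. By (F4), there is a definable path $\sigma\colon[0,1]\to F$ from $a$ to $b$. Then $h_q\circ\sigma$ is a path in $E_p$ from $x$ to $y$. Let $g_q$ be one of its $n$ coordinates, and let $Z_q$ be the set of points of $(0,1)$ having no neighbourhood on which $g_q$ is constant or strictly monotone. The sets $Z_q$ form a definable family and are finite by (F1). By (F2), they have fewer than $m$ elements, where $m$ depends neither on $q$ nor on the coordinate. So $Z_q$ cuts $[0,1]$ into at most $m$ intervals, and $g_q$ is monotone on each of them. Therefore $g_q$ has total variation at most $m\diam E_p$, and $h_q\circ\sigma$ has length at most $nm\diam E_p$.
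\end{proof}

\begin{proposition}\label{prop:arcs}
Let $I$ be an $\omega$-interval and let $\gamma\colon I\to\R^k$ be a definable mapping with $\|\gamma(t)\|\leq Mt$ for all $t\in I$. If $M'>M$, then $\gamma$ is $M'$-Lipschitz on some $\omega$-interval.
\end{proposition}
\begin{proof}
By (F1), near $\omega$ the mapping $\gamma$ is $C^1$ and the coordinates of $\gamma'$ are monotone. So $\gamma'$ has a limit $v\in[-\infty,+\infty]^k$ at $\omega$. L'H\^opital's rule applies to $\gamma(t)/t$, because the numerator tends to $0$ if $\omega=0$ and the denominator tends to $+\infty$ if $\omega=+\infty$. It gives $\gamma(t)/t\to v$. Hence $\|v\|\leq M$, and $\|\gamma'(t)\|<M'$ for $t$ near $\omega$.
\end{proof}

We now come to the theorem itself.

\begin{theorem}[Sampaio]\label{main_theorem}
Let $\varphi$ be a radius function for a definable set $A\subset\R^n$.
\begin{itemize}
\item[(a)] Suppose that $A$ has connected link at infinity. Then, for some $K,r\geq 1$,
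$$
d_{A,inn}(x,y)\leq d_{A_{\varphi,t},inn}(x,y)\leq K d_{A,inn}(x,y)
$$
whenever $t>r$ and $x,y\in A_{\varphi,t}$.
\item[(b)] Suppose that $A$ has connected link at $0$. Then, for some $K,r\geq 1$, the same inequalities hold whenever $0<t<\frac1r$ and $x,y\in A_{\varphi,t}$.
\end{itemize}
\end{theorem}
\begin{proof}
Take $\omega=+\infty$ for Item (a) and $\omega=0$ for Item (b). The first inequality holds because $A_{\varphi,t}\subset A$, so we must prove the second one for $t$ near $\omega$. Let $C$ be as in \eqref{eq:radius} and set $\lambda=6C^2$.

\begin{claim}\label{claim:connected}
For $t$ near $\omega$, any two points of $A_{\varphi,t}$ are joined in $A_{\varphi,t}$.
\end{claim}
\begin{proof}
Let $\varphi$ be trivial over the $\omega$-interval $J$. If $J'$ is a small enough $\omega$-interval, then $U=\{x\in A;\|x\|\in J'\}$ is contained in $\varphi^{-1}(J)$, by \eqref{eq:radius}, and is homeomorphic to the product of $J'$ and the link, by (F5). So $U$ is connected, and hence path connected by (F4). By \eqref{eq:radius} again, $A_{\varphi,t}\subset U$ for $t$ near $\omega$. Now apply \eqref{eq:retract} to $\varphi$.
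\end{proof}

\begin{claim}\label{claim:key}
For $t$ near $\omega$, the following holds for all $x,y\in A_{\varphi,t}$ and all $R>0$: if $x$ and $y$ are joined in $A\cap B_{R/\lambda}(x)$, then they are joined in $A_{\varphi,t}\cap B_R(x)$.
\end{claim}
\begin{proof}
By Proposition \ref{prop:paths}, the counterexamples $(t,x,y,R)$ form a definable set. So, if the claim is false, there is a counterexample for every $t$ in some $\omega$-interval $I$. By (F3), we can choose one, $(t,x(t),y(t),R(t))$, that depends definably on $t\in I$.

We may assume that Claim \ref{claim:connected} holds on $I$. Then the ball $B_{R(t)}(x(t))$ cannot contain all of $A_{\varphi,t}$. Since the points of $A_{\varphi,t}$ have norm at most $Ct$, we get
$$
\|x(t)\|\leq Ct\quad\mbox{and}\quad R(t)\leq 2Ct.
$$
By Proposition \ref{prop:arcs}, after shrinking $I$, the arc $x(\cdot)$ is $2C$-Lipschitz and the function $R(\cdot)$ is $3C$-Lipschitz. Consider the definable tube
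$$
T=\bigcup_{s\in I}\big(A_{\varphi,s}\cap B_{R(s)}(x(s))\big),
$$
and let $J\subset I$ be an $\omega$-interval over which $f=\varphi|_T$ is trivial. Fix $t$ with $[\frac23t,\frac43t]\subset J$ and put $\rho=R(t)/\lambda$. Let us check that
\begin{equation}\label{eq:inclusion}
A\cap B_\rho(x(t))\subset f^{-1}(J).
\end{equation}
Let $z\in A\cap B_\rho(x(t))$ and $s=\varphi(z)$. Then $|s-t|\leq C\rho\leq 2C^2t/\lambda=t/3$, so $s\in J$. The two Lipschitz bounds give
\begin{align*}
\|z-x(s)\|&<\rho+2C|s-t|\leq \rho+2C^2\rho\leq 3C^2\rho,\\
R(s)&\geq R(t)-3C|s-t|\geq 6C^2\rho-3C^2\rho=3C^2\rho.
\end{align*}
Thus $z\in T$, which proves \eqref{eq:inclusion}.

The points $x(t)$ and $y(t)$ are joined in $A\cap B_\rho(x(t))$, hence in $f^{-1}(J)$. By \eqref{eq:retract}, they are joined in $f^{-1}(t)=A_{\varphi,t}\cap B_{R(t)}(x(t))$. This contradicts their choice.
\end{proof}

Finally, let $N$ be given by Proposition \ref{prop:paths} for the family $A_{\varphi,t}\cap B_R(x)$, with parameters $(t,x,R)$. Take $t$ as in Claim \ref{claim:key}, points $x,y\in A_{\varphi,t}$ and a real number $\ell>d_{A,inn}(x,y)$. A path of length less than $\ell$ that starts at $x$ stays in $B_\ell(x)$, so $x$ and $y$ are joined in $A\cap B_\ell(x)$. By Claim \ref{claim:key}, they are joined in $E=A_{\varphi,t}\cap B_{\lambda\ell}(x)$, and therefore
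$$
d_{A_{\varphi,t},inn}(x,y)\leq d_{E,inn}(x,y)\leq N\diam E\leq 2\lambda N\ell.
$$
Taking the infimum over $\ell$, we obtain the theorem with $K=12C^2N$.
\end{proof}

\section{Inner distance vs. diameter distance}\label{sec:diam}

For $x,y\in X\subset\R^n$, the {\bf diameter distance} $d_{X,diam}(x,y)$ is the infimum of the diameters of the images of the paths in $X$ from $x$ to $y$ (see \cite{SampaioHolder}). For this distance, the constant $N$ is not needed.

\begin{corollary}\label{cor:diam}
Let $A\subset\R^n$ be a definable set with connected link at $\omega$, and let $\varphi$ be a radius function for $A$ satisfying \eqref{eq:radius}. Then, for $t$ near $\omega$ and all $x,y\in A_{\varphi,t}$,
$$
d_{A,diam}(x,y)\leq d_{A_{\varphi,t},diam}(x,y)\leq 12C^2\, d_{A,diam}(x,y).
$$
\end{corollary}
\begin{proof}
The first inequality holds because $A_{\varphi,t}\subset A$. If $\ell>d_{A,diam}(x,y)$, then $x$ and $y$ are joined in $A\cap B_\ell(x)$. By Claim \ref{claim:key}, they are joined in $A_{\varphi,t}\cap B_{6C^2\ell}(x)$, a set of diameter at most $12C^2\ell$.
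\end{proof}

Thus, for the usual link, where $\varphi(x)=\|x\|$ and $C=1$, the constant $12$ works for all definable sets with connected link, in all dimensions.

Theorem \ref{main_theorem} admits no such universal constant. Indeed, let $\Gamma$ be a simple semi-algebraic arc of length $L$ in the unit sphere of $\R^3$, with endpoints $p$ and $q$. Let $A=\{su;\ s\geq 0,\ u\in\Gamma\}$ and $\varphi(x)=\|x\|$. For every $t>0$, we have $d_{A_{\varphi,t},inn}(tp,tq)=Lt$, while the path through the origin gives $d_{A,inn}(tp,tq)\leq 2t$. Hence $K\geq L/2$, and $L$ can be arbitrarily large.

\end{document}
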